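# Radial Stability of Shells in Topological-Defect Boson Stars

Claude

*Autonomous unpublished manuscript*

**Abstract.** Numerical work by Reid and Choptuik indicates that d-stars, which combine a boson star with a global monopole, are radially unstable whenever their bosonic matter forms shells. We sharpen and correct this conclusion for the minimally coupled model. We prove that a nodeless d-star whose boson amplitude has $k$ local maxima has at least $k-1$ growing radial modes, provided two explicit pointwise inequalities hold. The proof is fully relativistic, and the inequalities are automatic when gravity is weak. We then prove, with no such proviso, that a single shell can be stable. For every solid angle deficit $0<\Delta^2<1$ and all non-negative boson self-couplings, there are radially stable d-stars consisting of one thin shell of arbitrarily large radius. Their central amplitude is exponentially small, and they occur even in a family for which no stable solution was reported.

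## I. Background

Boson stars are configurations of a complex scalar field bound by their own gravity [1]. Their radial oscillations obey a self-adjoint eigenvalue problem, and numerical solution of that problem shows that nodeless stars are stable up to the first maximum of the mass [2].

Global monopoles are instead supported by topology. They produce a solid angle deficit [3] and have a negative core mass, so that they repel surrounding matter [4].

A solution containing both kinds of matter is called a d-star [5]. Marunović and Murković found very compact examples with non-minimal coupling and proposed them as black hole mimickers [6]. Reid and Choptuik discovered that even nodeless d-stars can contain several concentric shells [7]. They subsequently evolved members of eight families and computed mode spectra for two of them [8]. They concluded that the most compact solutions, and the solutions with shells, are radially unstable. To our knowledge, no stability or instability theorem for d-stars has been proved.

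Our methods have several precedents. Pieces of the derivative of a solution are classical test functions for Morse indices, including those of cooperative elliptic systems [9]. A related count of negative modes has been observed for oscillating gravitational instantons [10]. The view of Einstein's equations as geodesic motion goes back to DeWitt [11]. Minimization at fixed charge is standard for Newtonian boson stars [12], and was recently applied to nonrelativistic $\ell$-boson stars [13].

## II. Review of Stationary D-Stars

In the terminology of [7,8], a *family* consists of the nodeless solutions with given couplings, labelled by the central amplitude $\psi(0)$. It splits into *branches* at the amplitudes where a shell appears or disappears.

The minimally coupled families of [8] are called $c$, $d$, $p_1$ and $p_2$. They have $\lambda_B=0$ and, respectively,
$$(\Delta^2,\lambda_G)=(0.36,1),\quad(0.81,0.01),\quad(0.09,0.04),\quad(0.25,0.04).$$
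Stable solutions were found only on the final branch, which has the largest values of $\psi(0)$ and no distant shells. For family $d$ none were found.

## III. Overview

We use two approaches. For instability, we bound the second variation of the mass by that of a Lorentzian length functional. We then construct one negative direction for each maximum of $\psi$. Conservation of charge removes at most one of them.

For stability, we minimize the mass at fixed charge. The following heuristic picture explains the outcome. A thin shell feels the monopole's mass plus half of its own, so it becomes bound when its mass exceeds twice the magnitude of the monopole's. If the excess is $\epsilon$, its gravitational energy at radius $R$ is of order $-\epsilon/R$. A thickness $d$ costs $d^{-2}+d/R^2$, which is at least of order $R^{-4/3}$. The sum has a minimum at $R\sim\epsilon^{-3}$. Section VII establishes these scalings in the full theory.

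## IV. Matter Model

We set $8\pi G$, the speed of light and the boson mass to one. The Lagrangian is half the Ricci scalar minus
$$\tfrac12|\nabla\Psi|^2+\tfrac12\Delta^2(\nabla\phi^a)^2+V .$$
We write $\Psi=\psi e^{-i\theta}$ and $\phi^a=\phi\,x^a/r$. The potential is $V=V_B+V_G$, with
$$V_B=\tfrac12\psi^2+\tfrac14\lambda_B\psi^4,\qquad V_G=\tfrac14\lambda_G\Delta^4(1-\phi^2)^2 .$$
Throughout, $0<\Delta^2<1$, $\lambda_G>0$ and $\lambda_B\ge0$.

For the metric $ds^2=-\alpha^2dt^2+a^2dr^2+r^2d\Omega^2$, define
$$H=a^{-2},\qquad \sigma=\alpha a,\qquad h=r\alpha/a,\qquad \mu=\sqrt{1-\Delta^2}.$$
The momenta are
$$\pi_\psi=\frac{r^3}{h}\partial_t\psi,\qquad \pi_\phi=\frac{\Delta^2r^3}{h}\partial_t\phi,\qquad n=\frac{r^3}{h}\psi^2\partial_t\theta\equiv r^2\psi p .$$
Primes denote radial derivatives, except on potentials, and $X'^2\equiv\psi'^2+\Delta^2\phi'^2$. The slicing condition and Hamiltonian constraint are
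$$\sigma'=K\sigma,\qquad h'=\sigma f,\qquad \sigma(\infty)=1,\qquad h(0)=0, \tag{1}$$
where
$$K=\frac r2\left(X'^2+p^2+\psi^2\theta'^2\right)+\frac{\pi_\psi^2+\pi_\phi^2/\Delta^2}{2r^3},\qquad f=1-\Delta^2\phi^2-r^2V. \tag{2}$$
In particular, $(rH)'=f-KrH$.

Stationary solutions have $\theta=\omega t$ and $p=\omega r\psi/h$. They satisfy
$$(hr\psi')'=\sigma r^2\left[1+\lambda_B\psi^2-\omega^2/\alpha^2\right]\psi, \tag{3}$$
$$(hr\phi')'=\sigma\left[2-\lambda_G\Delta^2r^2(1-\phi^2)\right]\phi. \tag{4}$$
Equations (1)–(4) imply
$$(hr\alpha'/\alpha)'=\sigma r^2\left(\omega^2\psi^2/\alpha^2-V\right). \tag{5}$$

### A. Boundary Conditions

By a *d-star* we mean a stationary solution with a regular centre, with $\psi,\phi,H>0$ for $r>0$, with $0<\omega<\mu$, and with
$$\int_0^\infty r^2\left[\phi'^2+(1-\phi)^2+\psi'^2+\psi^2+p^2\right]dr<\infty. \tag{6}$$
At infinity the field equations then give $\alpha\to\mu$, $\alpha'=O(r^{-2})$ and $r\phi'\to0$, while $\psi'/\psi$ tends to a negative constant.

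The monopole field increases from 0 to 1. Indeed, by (4), the quantity $\lambda_G\Delta^2r^2(1-\phi^2)$ is at least 2 at a local maximum of $\phi$ and at most 2 at a local minimum. A maximum therefore has $\phi<1$ and cannot be followed by a lower minimum.

### B. Conserved Quantities

We use $Q=\int n\,dr$ and $E=\lim_{r\to\infty}r(\mu^2-H)$. These are $2N$ and $2M_\infty$ in the notation of [8]. With $W=r^2V_G-\Delta^2(1-\phi^2)$,
$$E=\int_0^\infty(\mu^2-\sigma f)\,dr=\int_0^\infty\left(rHK+W+r^2V_B\right)dr. \tag{7}$$
Varying the first expression and integrating by parts gives
$$\delta E=\int_0^\infty(h\,\delta K-\sigma\,\delta f)\,dr. \tag{8}$$

## V. Linear Perturbation Theory

By (8), the evolution equations are Hamilton's equations for $E$, with conjugate pairs $(\psi,\pi_\psi)$, $(\phi,\pi_\phi)$ and $(\theta,n)$; compare [14]. D-stars are critical points of $E-\omega Q$.

We describe a charge-preserving perturbation by $x=(v,\eta,w)$, where
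$$\delta\psi=v,\qquad\delta\phi=\eta,\qquad\delta n=(r^2\psi w)'.$$
Let $E''[x]$ be the second derivative of $E$ in this direction. Appendix A shows that the linearized equations are
$$\frac{r^3}{h}\,\mathrm{diag}(1,\Delta^2,1)\,\partial_t^2x=-Lx,\qquad \int x\cdot Lx\,dr=E''[x]. \tag{9}$$
It also shows that the eigenvalue problem for modes $e^{i\beta t}$ is self-adjoint, with no negative essential spectrum.

The *growing modes* are those with $\beta^2<0$. As in [8], a d-star is *radially stable* if it has none. By the min–max principle, their number is at least the dimension of any subspace on which $E''$ is negative definite. There are none if $E''\ge0$ on smooth perturbations with compact support in $(0,\infty)$.

## VI. Constrained Minimization

Consider data $(\phi,\psi,p)$ satisfying (6), with $0\le\phi\le1$, $\psi,p\ge0$ and $\theta'=\pi_\psi=\pi_\phi=0$. Define $\sigma$ and $h$ by (1), and put
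$$F=E-\mu Q,\qquad T=\int r\left(\tfrac12\psi'^2+\tfrac12p^2+V_B\right)dr,\qquad I=\int r^2\psi'^2dr .$$
We minimize $F$ subject to $Q\le Q_*$ and $T\le T_0$. The second constraint excludes gravitational collapse, and will turn out to be inactive.

A subscript $G$ on $\sigma,h,H,\alpha,f,E$ denotes the value computed from $\phi$ alone, with $\psi=p=0$. Write $\sigma=\sigma_G\sigma_B$. Inserting this in (7), integrating by parts and completing a square gives the exact identity
$$F=E_G+\int\Big[\tfrac12\sigma_Bh_Gr\psi'^2+\tfrac14\lambda_B\sigma r^2\psi^4+\tfrac12\sigma r^2\big(\sqrt{H_G}\,p-\psi\big)^2+(\sigma_B\alpha_G-\mu)\,n\Big]dr \tag{10}$$
whenever $H_G>0$.

The next lemma is proved in Appendix B. The monopole and its negative mass are well known [3,4], but we also need its minimizing property. Positive constants $c,C$ depend only on $\Delta,\lambda_G,\lambda_B$.

**Lemma 1.** *Let $0\le T_0\le\mu^2/10$. A minimizer exists, and it has $H_G\ge H\ge\mu^2/2$. For $T_0=0$ it is a pure monopole with $E=E_0<0$. Define*
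$$Q_c=-2E_0/\mu .$$
*For $Q_*\le Q_c+1$, the minimizers have the following properties.*

*(a) Equation (4) holds, the integral (6) is at most $C$, and $\sigma\ge c$. Moreover $E_0\le E_G\le C$ and, uniformly,*
$$r^2V_G\le \frac Cr,\qquad \alpha_G=\mu-\frac{E_G}{2\mu r}+O(r^{-2}),\qquad \alpha=\alpha_G\,(1+O(T)).$$

*(b) For each $R_1$ there is $c_1>0$ such that $\alpha_G\ge\mu+c_1$ on $(0,R_1]$ for all sufficiently small $T_0$.*

*(c) If $Q>0$, there is $\omega\in(0,\mu]$ with $p\le\omega r\psi/h$, and $\omega=\mu$ if $Q<Q_*$. If also $I\le1$, then $T+\sup\psi\le C\sqrt I$. If in addition $T<T_0$, the minimizer is a regular stationary solution with frequency $\omega$ and with $\psi,\phi>0$.*

## VII. Results

### A. Solutions with Several Maxima

We use the conditions
$$\Gamma\equiv1-\Delta^2\phi^2-r^2V+\frac{r^2\omega^2\psi^2}{2\alpha^2}>0\quad\text{for all }r, \tag{C1}$$
$$1+\lambda_B\psi^2\le 2\omega^2/\alpha^2\quad\text{wherever }\alpha'\psi'>0. \tag{C2}$$
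Both can be read off a stationary solution. Condition (C1) holds, for example, if $r\alpha/a$ is strictly increasing. Condition (C2) holds if $\max\alpha\le\sqrt2\min\alpha$, because the bracket in (3) is non-positive at the global maximum of $\psi$.

**Theorem 1.** *Suppose that a d-star satisfies (C1) and (C2), and that $\psi$ has $k$ local maxima, counting a possible one at $r=0$. Then it has at least $k-1$ growing radial modes.*

*Proof.* **Step 1: a bound on the mass.** Put
$$P=\alpha\Gamma,\qquad S=\alpha+2r\alpha'-\tfrac12r^2\alpha X'^2 .$$
For the d-star, (1) gives $S=a^2P>0$.

Deform $(\alpha,\psi,\phi)$ slightly on a compact subset of $(0,\infty)$, treating $\alpha$ as an auxiliary function. Determine $H$ from the linear equation
$$(rH)'=f-\tfrac12r^2\left(HX'^2+\omega^2\psi^2/\alpha^2\right),$$
and set $p=\omega\psi a/\alpha$. Then $H$ solves the Hamiltonian constraint for the data $(\phi,\psi,p)$. Direct substitution gives
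$$-(2r\alpha/a)'-\omega n=-aP-S/a\le-2\sqrt{PS},$$
with equality for the undeformed star.

Subtract the undeformed identity and integrate. At infinity $\alpha$ is unchanged and $H=\mu^2-E/r+o(1/r)$. Hence the change in $E-\omega Q$ is at most the change in
$$J=-2\int\sqrt{PS}\,dr=-2\int\sqrt{U\left(\tau'^2-u'^2-\tfrac12X'^2\right)}\,dr. \tag{11}$$
Here $u=\ln\alpha$, $\tau=\ln(r\alpha)$, and
$$U=r^2\alpha^2\Gamma=e^{2\tau}(1-\Delta^2\phi^2)-e^{4\tau-2u}V+\tfrac12e^{4\tau-4u}\omega^2\psi^2 .$$
Thus $J$ is a Lorentzian length in the space of $(\tau,u,\psi,\phi)$, and it does not depend on how the curve is parametrized.

**Step 2: the second variation.** Let a dot denote $d/dy=hr\,d/dr$. Equations (1), (3) and (5) give
$$\dot\tau^2-\dot u^2-\tfrac12\dot X^2=U,\qquad\ddot u=-\tfrac12U_u,\qquad\ddot\psi=-U_\psi,\qquad\ddot\tau=2U-e^{2\tau}(1-\Delta^2\phi^2). \tag{12}$$
Since $U>0$, the function $\dot\tau$ never vanishes, so it is positive.

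Take smooth, compactly supported functions $z(y)$ and $v(y)$. Replace $(u,\psi)$ by $(u+\varepsilon z,\psi+\varepsilon v)$, keeping $\tau(y)$ and $\phi(y)$ fixed. For small $\varepsilon$ the new radius $e^{\tau-u-\varepsilon z}$ is increasing in $y$, so Step 1 applies. The change in $J$ is $\varepsilon^2J_2+O(\varepsilon^3)$, where
$$J_2=\int\Big[\dot z^2+\tfrac12\dot v^2-\tfrac12\left(U_{uu}z^2+2U_{u\psi}zv+U_{\psi\psi}v^2\right)+\frac{(2\dot u\dot z-2\ddot uz+\dot\psi\dot v-\ddot\psi v)^2}{4U}\Big]dy. \tag{13}$$

**Step 3: separating the maxima.** Let the maxima lie at $r_1<\dots<r_k$. Just before $r_{j+1}$, the field $\psi$ rises from a local minimum. The bracket in (3) is non-negative at that minimum and non-positive at $r_{j+1}$. Since $\lambda_B\ge0$, the lapse at $r_{j+1}$ is no greater than at the minimum.

There is therefore a point $s_j\in(r_j,r_{j+1})$ with $\psi'\ge0$ and $u'\le0$. Set $s_0=0$ and $s_k=\infty$. Each segment $(s_{j-1},s_j)$ contains an interval on which $\psi'<0$.

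**Step 4: one negative direction per segment.** Let $\chi$ be smooth with compact support in $0<r<\infty$. On a given segment, define
$$\chi_1=\chi\,\mathbf 1_{\{\dot u>0\}},\qquad \chi_2=\chi\,\mathbf 1_{\{\dot\psi<0\}},\qquad z=\chi_1\dot u,\qquad v=\chi_2\dot\psi .$$
By Step 3, $z$ and $v$ extend by zero to Lipschitz functions.

Differentiate the equations for $u$ and $\psi$ in (12), and use
$$U_{u\tau}=-8\ddot u,\qquad U_{\psi\tau}=-4\ddot\psi,\qquad U_{\psi\phi}=0 .$$
Integrate (13) by parts on each interval where $\dot u>0$ or $\dot\psi<0$. Every boundary term contains a vanishing factor $\dot u$, $\dot\psi$ or $\chi$. With $e_1=\dot u^2$ and $e_2=\tfrac12\dot\psi^2$, the result is
$$\begin{aligned}J_2=\int\Big[&\sum_ie_i\left(\dot\chi_i^2+4\dot\tau\chi_i\dot\chi_i+2\ddot\tau\chi_i^2\right)+\frac1U\Big(\sum_ie_i\dot\chi_i\Big)^2\\&+\tfrac12U_{u\psi}\,\dot u\dot\psi\,(\chi_1-\chi_2)^2+\tfrac12U_{u\phi}\,\dot u\dot\phi\,\chi_1^2\Big]dy,\end{aligned} \tag{14}$$
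where $\dot\chi_i$ is taken within those intervals. The mixed derivatives are
$$U_{u\psi}=2r^4\alpha^2\psi\left(1+\lambda_B\psi^2-2\omega^2/\alpha^2\right),\qquad U_{u\phi}=2r^4\alpha^2V_G'(\phi).$$

Both terms on the second line of (14) are non-positive. For the first, $\chi_1\ne\chi_2$ only where $\dot u\dot\psi\ge0$, so (C2) applies. For the second, $V_G'\le0$, $\dot\phi\ge0$, and $\dot u>0$ wherever $\chi_1\neq0$.

Let $e_*=e_1\mathbf 1_{\{\dot u>0\}}+e_2\mathbf 1_{\{\dot\psi<0\}}$ on the segment. By (12), $1+e_*/U\le\dot\tau^2/U$. Substituting for $\ddot\tau$ and completing the square gives
$$J_2\le\int e_*\left[\frac{(\dot\tau\dot\chi+2U\chi)^2}{U}-2e^{2\tau}(1-\Delta^2\phi^2)\chi^2\right]dy. \tag{15}$$

The square vanishes for the positive function $\chi_0$ defined by
$$(\ln\chi_0)'=-2\tau'+(2u'^2+X'^2)/\tau' .$$
The last term is integrable, so $\chi_0$ is comparable to $r^{-2}$ at both ends.

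Take $\chi=\zeta\chi_0$. Here $\zeta=1$ on $[\rho,1/\rho]$, $\zeta=0$ outside $[\rho/2,2/\rho]$, and $r|\zeta'|$ is bounded independently of $\rho$. The contribution of the square is at most a fixed multiple of $\int(u'^2+\psi'^2)\,dr$ over the two transition intervals. This tends to zero with $\rho$. Since $e_*\not\equiv0$, we obtain $J_2<0$.

**Step 5: counting.** The $k$ pairs $(z,v)$ live on disjoint segments, so $J_2$ is negative definite on their span. This persists after smoothing.

The first-order change of $(\psi,\phi,n)$ in Step 1 is linear in $(z,v)$. The Hessian of $E-\omega Q$ is therefore negative definite on a $k$-dimensional space of such changes. The condition $\delta Q=0$ leaves at least $k-1$ dimensions. For these, $\delta n$ vanishes near the origin and is $O(n/r)$ at infinity, so $w$ decays exponentially. The criterion of Section V now applies. ∎

*Remark.* Suppose $\psi'\ge0$ and $u'\le0$ at some point before the first maximum. We may take that point as $s_0$. Nothing is deformed inside it, so (C1) and (C2) are needed only for $r\ge s_0$.

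**Corollary.** *There is an absolute constant $\gamma>0$ with the following property. If $\Delta^2$, $|\alpha-1|$, $|a-1|$ and $r|\alpha'|$ are everywhere at most $\gamma$, then a d-star with $k$ maxima has at least $k-1$ growing radial modes.*

*Proof.* Condition (C2) is immediate. For (C1), let $\kappa=\lambda_G\Delta^2r^2(1-\phi^2)$ at a given $r$. Since $\phi$ increases, the bracket in (4) is at most $2-\kappa/4$ on $[r/2,r]$. Sturm comparison and $\phi>0$ bound $\kappa$ by an absolute constant, so $r^2V_G=O(\gamma)$. Equation (4) also gives $r\phi'\le2/H$.

The relation $S=a^2P$ now reads
$$\tfrac12r^2\psi'^2=a^2r^2\left(V_B-\frac{\omega^2\psi^2}{2\alpha^2}\right)+O(\gamma).$$
Thus $r^2\psi'^2=O(\gamma)$ wherever $\ddot\psi\le0$.

At a radius $r$ where $\ddot\psi>0$, move in the direction of increasing $\psi$. Along the way $|\dot\psi|=hr|\psi'|$ grows until $\ddot\psi$ vanishes. Moving inward, it must vanish before the origin, since $\dot\psi=0$ there. If it vanishes at a radius below $2r$, the bound at that radius gives the bound at $r$. Otherwise $\dot\psi$ increases on $[r,2r]$, and $r^2\psi'^2$ is at most a multiple of $\int K\,dr=-\ln\sigma(0)=O(\gamma)$.

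Hence $a^2\Gamma=1+2ru'-\tfrac12r^2X'^2=1+O(\gamma)>0$. ∎

### B. Stable Shells

**Theorem 2.** *Fix any $0<\Delta^2<1$, $\lambda_G>0$ and $\lambda_B\ge0$. For every sufficiently small $\epsilon>0$ there is a radially stable d-star of charge $Q_c+\epsilon$ with the following properties.*

1. *There is a radius $R$ with $c\epsilon^{-3}\le R\le C\epsilon^{-3}$ such that, for $0<\ell\le R$, the charge outside $|r-R|\le\ell$ is at most $CR^{2/3}/\ell$.*
2. *The amplitude $\psi$ has exactly one local maximum.*
3. *$E=-E_0+\mu\epsilon+O(\epsilon^4)$ and $\psi(0)\le Ce^{-c/\epsilon}$.*

*Proof.* Take the minimizer of Lemma 1 with $Q_*=Q_c+\epsilon$. We choose $R_1$ large, then $T_0>0$ small, and finally $\epsilon$ small. Until (19), the constants $c,C$ are independent of these choices.

**Step 1: upper bound.** As trial data, let $\phi$ be the minimizing monopole. Let $r\psi$ be a fixed smooth bump rescaled to $[\rho,\rho+\rho^{2/3}]$. Set $p=\psi/\sqrt{H_G}$ and normalize to $Q=Q_*$.

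The first three terms of the integral in (10) contribute $O(\rho^{-4/3})$. On the support of the bump,
$$\alpha_G=\mu+\frac{Q_c}{4\rho}+O(\rho^{-4/3}),\qquad\sigma_B=1-\frac1{2\mu\rho}\int_r^\infty n\,ds+O(\rho^{-4/3}).$$
Hence $F-E_0=-Q_*\epsilon/(4\rho)+O(\rho^{-4/3})$, and $T=O(1/\rho)$.

Take $\rho$ to be a large fixed multiple of $\epsilon^{-3}$. The minimizer then obeys
$$F-E_0\le-c\epsilon^4. \tag{16}$$
In particular $Q>0$, since $Q=0$ would give $F\ge E_G\ge E_0$.

**Step 2: lower bound.** For the minimizer, put
$$D=E_G-E_0\ge0,\qquad q_0=\int_0^{R_1}n\,dr,\qquad q(r)=\int_{R_1}^rn\,ds .$$
For $r\le R_1$, use Lemma 1(b), $\alpha_G\le1$ and $1-\sigma_B\le T_0$. These give $\sigma_B\alpha_G-\mu\ge c_1/2$ when $T_0$ is small.

For $r\geq R_1$, the bound on (6) gives $\sigma\ge1-C/r$, and (7) gives $H\ge\mu^2-C/r$. Lemma 1(c) then yields $p\le(1+C/r)\psi/\mu$. Therefore
$$\mu(1-\sigma_B)\le\frac I{2r}+\int_r^\infty\frac{n}{2s}\,ds+\frac C{r^2}.$$
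Together with Lemma 1(a), this gives
$$\sigma_B\alpha_G-\mu\ge\frac{Q_c}{4r}-\int_r^\infty\frac n{2s}\,ds-\frac{C(D+I)}r-\frac C{r^2}.$$

Insert these bounds in (10) and integrate by parts, using $n=q'$. For large $R_1$, the error $C(D+I)/R_1$ is absorbed by $D$ and the gradient term. We obtain
$$F-E_0\ge\frac D2+cI+\frac{c_1q_0}2+\int_{R_1}^\infty\left[\frac{q(Q_c-q)}{4r^2}-\frac{Cq}{r^3}\right]dr. \tag{17}$$

Where $q\le3Q_c/4$, the integrand is at least $q(Q_c-q)/(8r^2)$, again for large $R_1$. By (16), $q$ must therefore reach $3Q_c/4$, at a radius we call $R$. Beyond $R$ we use $q\le Q_c+\epsilon$. With
$$Y=\int_{R_1}^\infty \frac{q\,\max(Q_c-q,0)}{r^2}\,dr,$$
it follows that
$$F-E_0\ge\frac D2+cI+\frac{c_1q_0}2+\frac Y8-\frac{C\epsilon}R-\frac C{R^2}. \tag{18}$$

Let $q(R-d)=Q_c/4$. Then $Y\ge cd/R^2$. The one-dimensional Sobolev inequality for $r\psi$ gives
$$n\le Cr^2\psi^2\le C\sqrt I ,$$
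so $Q_c/2\le Cd\sqrt I$. Consequently
$$I+Y\ge c\left(d^{-2}+d/R^2\right)\ge cR^{-4/3}.$$
Since $R\ge R_1$, this absorbs the term $C/R^2$ in (18).

We now fix $R_1$ and $T_0$. Combining (16) and (18),
$$D+I+q_0+Y+R^{-4/3}+\epsilon^4\le C\epsilon/R. \tag{19}$$
The last two terms on the left give $c\epsilon^{-3}\le R\le C\epsilon^{-3}$. Thus $D$, $I$, $q_0$, $Y$ and $F-E_0$ are all $O(\epsilon^4)$.

Restrict the integral $Y$ to $[R-\ell,R]$ and to $[R,R+\ell]$, with $q=0$ below $R_1$. Monotonicity of $q$ gives
$$q(R-\ell)+\max\{Q_c-q(R+\ell),0\}\le CR^2Y/\ell\le CR^{2/3}/\ell .$$
Since $q_0+\epsilon\le CR^{-1/3}$, property 1 follows. Taking $\ell=R$ also shows that $Q\ge Q_c-C\epsilon$.

**Step 3: the minimizer is a stable d-star.** Lemma 1(c) gives $T\le C\epsilon^2<T_0$, so the minimizer is a regular stationary solution. Its mass is
$$E=F+\mu Q=-E_0+O(\epsilon)>0 .$$

Suppose that $\omega=\mu$. Since $\alpha=\mu-E/(2\mu r)+o(1/r)$, the bracket in (3) would be at most $-c/r$ at large radius. Sturm comparison would then force $\psi$ to oscillate, contradicting $\psi>0$. Hence $\omega<\mu$ and $Q=Q_*$. This proves the mass formula in property 3.

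We have $T<T_0$, $\psi,p>0$ and $0<\phi<1$. Every small, compactly supported, charge-preserving perturbation is therefore admissible in the minimization. It follows that $E''\ge0$, so the d-star is radially stable.

**Step 4: the profile.** On $(0,R_1]$ we have $\alpha>\mu>\omega$, so $\psi$ is strictly increasing by (3). At its first maximum, $\alpha\le\omega$. Between $R_1$ and that maximum there is thus a point $s_0$ with $\psi'\ge0$ and $\alpha'\le0$.

For $r\ge R_1$, both $r^2V$ and $|\alpha-\mu|$ are $O(1/R_1+\epsilon^2)$. Hence (C1) and (C2) hold there, provided $R_1$ was chosen large enough. Theorem 1 and the remark following it now exclude a second maximum.

Finally, let $\rho$ be a small fixed multiple of $\epsilon^{-2}$. Lemma 1(a,b) gives $\alpha\ge\mu+c/\rho$ on $(0,2\rho]$. So $\psi$ increases there, and $\ddot\psi\ge c\rho^3\psi$ on $[\rho,2\rho]$. This interval has length at least $c/\rho$ in the variable $y$. Therefore
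$$C\ge\psi(2\rho)\ge\psi(0)\cosh(c\sqrt\rho),$$
which is the remaining bound. ∎

### C. Comparison with Numerical Results

Theorem 1 accounts for the instability of solutions with several shells, or with a central peak and a shell, wherever (C1) and (C2) hold. It requires neither well-separated shells nor the assumption that stability changes only at extrema of the mass. It also shows that each additional maximum raises the guaranteed number of growing modes by one. The bound is one-sided: solutions with a single maximum may still be unstable.

Theorem 2 applies to families $c$, $d$, $p_1$ and $p_2$. Each contains stable solutions with a distant shell and arbitrarily small $\psi(0)$. Stability is therefore not confined to a final branch without distant shells, and family $d$ does contain stable members.

This need not conflict with any individual eigenvalue computed in [8]. The central amplitude of our shells is at most $Ce^{-cR^{1/3}}$, so a survey indexed by $\psi(0)$ can easily miss them.

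## VIII. Summary

We have proved two results for minimally coupled d-stars. Under (C1) and (C2), and in particular whenever gravity is weak, $k$ maxima imply at least $k-1$ growing radial modes. Without further conditions, every family with $0<\Delta^2<1$ contains stable single shells of arbitrarily large radius. These have relative thickness $O(R^{-1/3})$, and their mass tends to minus that of the bare monopole. They show that the count is attained at $k=1$ and that a distant shell does not by itself imply instability.

Several questions remain open. We have not checked (C1) and (C2) on the numerical solutions of [7,8], or proved that solutions with several shells exist. Our stability statement is linear and radial, and says nothing about fragmentation of a shell. We have also not treated non-minimal coupling, for which the evidence against the black hole mimickers of [6] remains numerical.

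## Appendix A: Linear Perturbation Theory Equations

Let subscripts 1 and 2 denote Taylor coefficients under a perturbation of $(\psi,\phi,n)$. Put $\Sigma_1=-\int_r^\infty K_1\,ds$. Expanding the first form of (7) and using $h'=\sigma f$ gives
$$\tfrac12E''=\int\left[hK_2-\sigma f_2+\Sigma_1(hK_1-\sigma f_1)\right]dr .$$
The field equations give $hK_1-\sigma f_1=m_1'$, where
$$m_1=hr(\psi'v+\Delta^2\phi'\eta)+\omega r^2\psi w,\qquad K_1=r(\psi'v'+\Delta^2\phi'\eta')+\frac\omega h\Big(\delta n-\frac{nv}\psi\Big).$$
One more integration by parts yields
$$\begin{aligned}E''=\int\Big\{&hrv'^2+\sigma r^2\left(1+3\lambda_B\psi^2-\omega^2/\alpha^2\right)v^2\\&+\Delta^2hr\eta'^2+\Delta^2\sigma\left[2+\lambda_G\Delta^2r^2(3\phi^2-1)\right]\eta^2\\&+hr\Big[w'+\Big(\frac2r+\frac{\psi'}\psi\Big)w-\frac{2\omega r}hv\Big]^2-2K_1m_1\Big\}dr.\end{aligned} \tag{A1}$$

The variables $\pi_\psi$, $\pi_\phi$ and $\theta'$ vanish on the background and enter $K$ quadratically. They add
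$$\frac12\int h\left[\frac{\pi_\psi^2+\pi_\phi^2/\Delta^2}{r^3}+r\psi^2\theta'^2\right]dr$$
to the quadratic Hamiltonian. Charge conservation reads $\partial_t(r^2\psi w)=hr\psi^2\theta'$. This addition is therefore
$$\frac12\int\frac{r^3}{h}\left[(\partial_tv)^2+\Delta^2(\partial_t\eta)^2+(\partial_tw)^2\right]dr,$$
and (9) follows.

The functions $\sigma$ and $h/r$ are bounded above and away from zero, and $\psi'/\psi$ is bounded. Hence (A1) is semibounded. Its closure from smooth, compactly supported functions has a norm equivalent to that given by
$$\int\left[r^2|x'|^2+r^2|x|^2+\eta^2+w^2\right]dr .$$
Its domain contains all regular perturbations for which this integral is finite. The closed form defines the self-adjoint problem (9).

The first line of (A1) is non-negative, because $\psi$ is a positive solution of (3). The second is non-negative apart from a bounded potential of compact support. The remaining indefinite term obeys
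$$|K_1m_1|\le Cr^3\left(|\psi'|+|\phi'|+\psi\right)^2\left(|x'|+|x|+|x|/r\right)|x| .$$
Since $r(|\psi'|+|\phi'|+\psi)\to0$ at infinity, Rellich's theorem shows that both indefinite terms are relatively compact in the form sense. There is thus no negative essential spectrum.

## Appendix B: Proof of Lemma 1

**Comparison.** Suppose two sets of data satisfy $\tilde K\le K$, $\tilde f\ge f$ and $H\ge0$. Then $[\tilde\sigma r(\tilde H-H)]'\ge0$, so $\tilde H\ge H$ and $\tilde E\le E$. In particular, $H_G\ge H$ and $E_G\le E$. Note also that $H\le1$ for all data.

**Reduction to $H\ge\mu^2/2$.** Suppose that $H<\mu^2/2$ somewhere, and let $r_0$ be the supremum of such radii. Just beyond $r_0$ we have $(rH)'\le f\le f_G$, and $f_G$ is continuous. Hence $f_G(r_0)\ge\mu^2/2>0$.

Replace $\phi$ on $(0,r_0)$ by the constant $\phi(r_0)$. The new $f_G(s)$ is at least $\mu^2(1-s^2/r_0^2)$. For $r\le r_0$, the new metric therefore satisfies
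$$\tilde H(r)=\frac1r\int_0^r\frac{\tilde\sigma(s)}{\tilde\sigma(r)}\left(\tilde f_G-s^2V_B\right)ds\ge\tfrac23\mu^2e^{-T}-T>\tfrac12\mu^2 .$$
Beyond $r_0$, the function $\sigma$ is unchanged and $h$ increases by a positive constant. The replacement lowers $E$, preserves $Q$ and $T$, and achieves $H\ge\mu^2/2$ everywhere.

**Existence.** Take a minimizing sequence with $H_j\ge\mu^2/2$. We have
$$W\ge\tfrac12r^2V_G-\min\{\Delta^2,\,2/(\lambda_Gr^2)\},$$
and the subtracted function is integrable. So (7) bounds the integral (6) uniformly and gives $H_j\ge\mu^2-C/r$.

Along a subsequence, $\phi_j$ and $\psi_j$ converge locally uniformly. Their derivatives and $p_j$ converge weakly. The monotone functions $\sigma_j$ converge pointwise to some $\sigma_*>0$. The constraints on $Q$ and $T$ survive in the limit.

Weak lower semicontinuity of $\int K\,dr$ on each interval shows that $\sigma/\sigma_*$ is non-increasing. Also $h_j\to h_*=\int_0^r\sigma_*f\,ds\ge0$. Integration by parts gives
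$$h=\int_0^r\frac{\sigma}{\sigma_*}\,dh_*\ge\frac{\sigma}{\sigma_*}h_* ,$$
that is, $H\ge\lim H_j$.

At radius $s$ we have $H_jp_j^2+\psi_j^2-2\mu\psi_jp_j\ge-Cp_j^2/s$. Using the second form of (7) beyond a radius $r$, we find
$$F_j\ge r\left(\mu^2-H_j(r)\right)-\mu\int_0^rn_j\,ds-\frac Cr .$$
Letting $j\to\infty$ and then $r\to\infty$ gives $F\le\liminf F_j$. The limit is a minimizer.

**Variational equations.** The pointwise constraints do not restrict small variations. Given varied data, replace $\phi$ by $\min(|\phi|,1)$ and $\psi$ by $|\psi|$. Replace $p$ by the multiple of $|p|$ that restores the charge; the factor is at most one. By comparison, neither $E$ nor $T$ increases.

Equation (4) now follows from (8). The data $\phi\equiv1$, $\psi=p=0$ have $E=0$ and violate (4), so $E_0<0$.

If $Q>0$, scaling down $(\psi,p)$ strictly lowers both $Q$ and $T$. The Lagrange multiplier rule for inequality constraints therefore gives $\omega\le\mu$ and $\Lambda\ge0$ with
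$$(h+\Lambda)p=\omega r\psi,\qquad(h+\Lambda)r\psi'=\int_0^r\left[(\sigma s+\Lambda)sV_B'-\omega s^2p\right]ds. \tag{B1}$$
Here $\omega=\mu$ if $Q<Q_*$, and $\Lambda=0$ if $T<T_0$. Since $Q>0$, we have $\omega>0$.

**Proof of (a).** By (4), $hr\phi'$ has a limit at the origin. The limit is zero, because $h\le r$ and $\phi$ is bounded. Uniqueness for (4) gives $\phi>0$.

For $r\le(\lambda_G\Delta^2)^{-1/2}$, the bracket in (4) lies between 1 and 2. Integration gives $0\le r\phi'\le2\phi/H\le C\phi$. Thus
$$\int_0^rs\phi'^2ds\le C\phi(r)^2 .$$
Together with the bounds on (6) and $T$, this gives $\sigma\ge c$. We also have $\phi(r/2)\ge c\phi(r)$, so integrating (4) again gives $r\phi'\ge c\phi$. Hence $\phi\le Cr^\nu$ for a fixed $\nu\in(0,1]$.

At large radius, (6) gives $1-\phi\le C/r$. Equation (4) may be written
$$-\big(hr(1-\phi)'\big)'+\sigma\lambda_G\Delta^2r^2\phi(1+\phi)(1-\phi)=2\sigma\phi .$$
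Multiply by $\zeta^2(1-\phi)$, where $\zeta$ rises from 0 at $r/2$ to 1 at $r$. Integration and Cauchy's inequality give
$$\int_r^\infty s^2\left[\phi'^2+(1-\phi)^2\right]ds\le C/r .$$
Therefore $r^2V_G\le C/r$ and $\sigma_G=1+O(r^{-2})$. From (7), $H_G=\mu^2-E_G/r+O(r^{-2})$. This proves the expansion of $\alpha_G$.

Finally, $f_G$ is bounded, so $\sigma=\sigma_G(1+O(T))$ and $h=h_G+O(rT)$. These give $\alpha=\alpha_G(1+O(T))$.

**Proof of (b).** Consider any sequence of minimizers with $T_0\to0$. The estimates above and (4) give a subsequence on which $\phi$ converges in $C^1_{\rm loc}$. They also control $\int r\phi'^2dr$ uniformly at both ends. Hence $\alpha_G$ converges uniformly on $(0,R_1]$.

The limit solves (1) and (4) with $\psi=p=0$, and so satisfies (5). The integration constant in (5) vanishes, because
$$2hr\alpha'/\alpha=hrK+r\sigma f-h\to0\quad\text{as }r\to0 .$$
Since $V_G>0$ near the origin, the limiting lapse decreases strictly to $\mu$. A sequence violating (b) therefore cannot exist.

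**Proof of (c).** The bound on $p$ follows from (B1), and it implies $p\le C\psi$. The Cauchy–Schwarz and Hardy inequalities give $\psi^2\le I/r$ and $\int\psi^2dr\le4I$. Consequently
$$\int r\left(\psi^2+p^2+\psi^4\right)dr\le C\sqrt I .$$
For $r\le1$, (B1) and $h\ge cr$ give
$$|\psi'|\le\frac Cr\int_0^rs(\psi+\psi^3)\,ds\le C\sqrt{I/r}.$$
These estimates prove $T+\sup\psi\le C\sqrt I$.

If $T<T_0$, then $\Lambda=0$ and (B1) becomes the stationary equation (3). Uniqueness for that equation gives $\psi>0$. At the origin, $\psi'=O(r)$ and $H=1+O(r^{2\nu})$. Equation (4) then differs from $(r^2\phi')'=2\phi$ by relative errors $O(r^{2\nu})$, so its bounded solution is asymptotic to a multiple of $r$. Substitution in (1) gives $H=1+O(r^2)$ and $\alpha'=O(r)$. The centre is therefore regular. ∎

## References

[1] D. J. Kaup, Phys. Rev. **172**, 1331 (1968); R. Ruffini and S. Bonazzola, Phys. Rev. **187**, 1767 (1969).

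[2] M. Gleiser and R. Watkins, Nucl. Phys. B **319**, 733 (1989); P. Jetzer, Phys. Rep. **220**, 163 (1992).

[3] M. Barriola and A. Vilenkin, Phys. Rev. Lett. **63**, 341 (1989).

[4] D. Harari and C. Loustó, Phys. Rev. D **42**, 2626 (1990); K. A. Bronnikov, B. E. Meierovich and E. R. Podolyak, arXiv:gr-qc/0212091.

[5] X.-Z. Li, X.-H. Zhai and G. Chen, Astropart. Phys. **13**, 245 (2000).

[6] A. Marunović and M. Murković, arXiv:1308.6489.

[7] G. D. Reid and M. W. Choptuik, Phys. Rev. D **93**, 044022 (2016), arXiv:1512.02142.

[8] G. D. Reid and M. W. Choptuik, arXiv:2308.09781.

[9] L. Damascelli and F. Pacella, arXiv:1206.3926.

[10] L. Battarra, G. Lavrelashvili and J.-L. Lehners, arXiv:1208.2182.

[11] B. S. DeWitt, Phys. Rev. **160**, 1113 (1967).

[12] E. H. Lieb, Stud. Appl. Math. **57**, 93 (1977); T. Cazenave and P.-L. Lions, Commun. Math. Phys. **85**, 549 (1982).

[13] E. Chávez Nambo and O. Sarbach, arXiv:2605.27529.

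[14] B. K. Berger, D. M. Chitre, V. E. Moncrief and Y. Nutku, Phys. Rev. D **5**, 2467 (1972).
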